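\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\no}{\mathcal{N}}
\newcommand{\one}{\mathds{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bG}{\mathbf{G}}

\makeatletter\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}\makeatother

\title{\bf A short proof of the limit theorem for the normality measure of random binary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\blfootnote{{\bf MSC 2020:} Primary 68R15; Secondary 11K45, 60C05, 60F05}
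\blfootnote{{\bf keywords:} normality measure, random binary sequence, limit distribution, Lindeberg's method}

\begin{abstract}
By a theorem of Aistleitner, the normality measure of a random binary sequence of length $N$, divided by $\sqrt{N}$, has a continuous limit distribution. We give a short proof based on Taylor's formula and the reflection principle. A single application of Lindeberg's replacement method treats all patterns at once, and also gives an explicit representation of the limit.
\end{abstract}

\section{Introduction and statement of results}

The \emph{normality measure} of Mauduit and S\'ark\"ozy~\cite{ms} quantifies how evenly short patterns occur in a sequence $E_N=(e_1,\dots,e_N)\in\{-1,1\}^N$. Given a pattern $X\in\{-1,1\}^k$, let $T(E_N,M,X)$ be the number of $n\in\{0,\dots,M-1\}$ with $(e_{n+1},\dots,e_{n+k})=X$. For $N\geq2$, let $J=J_N$ be the set of all pairs $(X,M)$ with $X\in\{-1,1\}^k$, $1\leq k\leq\log_2N$ and $1\leq M\leq N+1-k$. The normality measure is
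$$
\no(E_N)=\max_{(X,M)\in J}\left|T(E_N,M,X)-\frac{M}{2^k}\right|.
$$
Here and below, $k$ denotes the length of $X$.

Sharpening estimates of Cassaigne, Mauduit and S\'ark\"ozy~\cite{cms}, Alon, Kohayakawa, Mauduit, Moreira and R\"odl~\cite{akmmr} found that $\no(E_N)$ has order $\sqrt N$ for most sequences. They conjectured that $\no(E_N)/\sqrt N$ has a limit distribution when $E_N$ is random. Aistleitner~\cite{ai} proved that the limit exists and that its distribution function is continuous. We give a simpler proof of both assertions.

Our proof starts by writing down the limit. Call a finite set $D\subset\Z$ with $\max D=0$ a \emph{shape}. Every finite nonempty $A\subset\Z$ is a translate of exactly one shape, namely $A^*=A-\max A$. Take independent standard Wiener processes $B_D$, one for each shape $D$. For a pattern $X=(x_1,\dots,x_k)$, write $x_A=\prod_{a\in A}x_a$ and put
\begin{equation}\label{defZ}
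Z_X(s)=\frac1{2^k}\sum_{\emptyset\neq A\subseteq\{1,\dots,k\}}x_A\,B_{A^*}(s),
\qquad
L=\sup_X\,\max_{0\leq s\leq1}|Z_X(s)|.
\end{equation}
The supremum extends over the patterns of all lengths $k\geq1$.

\begin{theorem}\label{th1}
The random variable $L$ is almost surely finite, and its distribution function $F(t)=\p(L\leq t)$ is continuous on $\R$. If $E_N$ is uniformly distributed on $\{-1,1\}^N$, then
$$
\lim_{N\to\infty}\p\left(\frac{\no(E_N)}{\sqrt N}\leq t\right)=F(t)\qquad\text{for every }t\in\R.
$$
\end{theorem}

\section{Comparison with earlier work}

Limit theorems are also known for the other two measures introduced in~\cite{ms}. Aistleitner~\cite{aiw} treated the well-distribution measure, and Schmidt~\cite{schmidt} the correlation measure.

The normality measure presents two difficulties: occurrences of patterns overlap, and the number of patterns grows with $N$. In~\cite{ai} the sequence is cut into blocks of length $d$, and at first only occurrences inside a block are counted. Donsker's theorem reduces this restricted problem to the exit of a Wiener process from a polytope in $\R^{2^d}$. Two separate estimates, both based on the maximal Bernstein inequality, control the occurrences that cross a block boundary and the patterns longer than $d$. Finally $d$ has to tend to infinity, which calls for continuity of the exit probabilities uniformly in $d$. The point $t=0$ is handled by the lower bound from~\cite{akmmr}.

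The proof below has no blocks and no parameter $d$, and it makes no distinction between short and long patterns. It uses no central limit theorem, functional or otherwise, no concentration inequality, and no result of~\cite{ai} or~\cite{akmmr}.

Its individual devices are known. Mauduit and S\'ark\"ozy~\cite[Proposition~1]{ms} expanded the indicator of a pattern into products of digits in order to bound $\no$ by correlation measures. Our realignment of these products is an explicit case of Gordin's martingale approximation~\cite{gordin}. The replacement method is Lindeberg's~\cite{lind}, and deleting the most recent summands is a standard way of adapting it to dependent variables; see for instance~\cite{rio}. Chatterjee~\cite{chat} combined the method with an exponential smoothing of the maximum, and applied it to the maximum of a random walk. For such smoothings see also Bentkus~\cite{bent} and Chernozhukov, Chetverikov and Kato~\cite{cck}. Closest in method is the work of Belloni and Oliveira~\cite{bo}, who treat maxima of high-dimensional martingales, under a hypothesis on the quadratic variation, and apply this to pattern counts in context tree models. Our contribution is to use these ideas for a direct proof of Theorem~\ref{th1}. Everything we need from them is proved below.

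\section{Auxiliary results}

\begin{lemma}[{Reflection principle; see \cite[Theorem 2.21]{mp}}]\label{reflect}
For a standard Wiener process $B$, the variables $\max_{0\leq s\leq1}B(s)$ and $|B(1)|$ have the same distribution.
\end{lemma}

We write $\|\cdot\|$ for the maximum norm on $\R^J$, and $f^{(r)}(\by)[\bh_1,\dots,\bh_r]$ for the $r$-th derivative of $f$ at $\by$ in the directions $\bh_1,\dots,\bh_r$. The next lemma smooths the indicator of a cube.

\begin{lemma}\label{smooth}
Let $\beta>0$ and $t\in\R$. There is a smooth function $f_t:\R^J\to[0,1]$ such that
\begin{equation}\label{third}
\big|f_t'''(\by)[\bh_1,\bh_2,\bh_3]\big|\leq6\beta^3\,\|\bh_1\|\,\|\bh_2\|\,\|\bh_3\|
\end{equation}
for all $\by,\bh_1,\bh_2,\bh_3$, and such that for all $\by$ and all $\ve>0$
\begin{equation}\label{sandwich}
\one_{\{\|\by\|\leq t-\ve\}}-2|J|\exp(-\beta\ve)\leq f_t(\by)\leq\one_{\{\|\by\|\leq t+\ve\}}+\exp(-\beta\ve).
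\end{equation}
\end{lemma}

\begin{proof}
Take $f_t=\exp(-u)$, where
$$
u(\by)=\sum_{j\in J}\Big(\exp\big(\beta(y_j-t)\big)+\exp\big(\beta(-y_j-t)\big)\Big).
$$
Termwise differentiation gives $|u^{(r)}(\by)[\bh_1,\dots,\bh_r]|\leq\beta^ru(\by)$ for directions of norm one. For such directions, the chain rule bounds the left side of \eqref{third} by $\beta^3(u+3u^2+u^3)\exp(-u)$. This is at most $6\beta^3$, by the exponential series.

If $\|\by\|\leq t-\ve$, then $u\leq2|J|\exp(-\beta\ve)$. If $\|\by\|>t+\ve$, then $u\geq\exp(\beta\ve)$. So \eqref{sandwich} follows from $1-u\leq\exp(-u)\leq1/u$.
\end{proof}

\section{Idea of the proof and preliminaries}

Up to a small deterministic error, we shall write $\no(E_N)/\sqrt N$ as the norm of a sum of $N$ martingale differences in $\R^J$. We then exchange these, one at a time, for increments of the processes $Z_X$. The large number of patterns does no harm, because \eqref{third} is independent of the dimension, while the errors in \eqref{sandwich} are small as soon as $\beta$ is much larger than $\log|J|$.

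Let $(e_n)_{n\in\Z}$ be independent uniform signs, independent of the processes $B_D$, and let $E_N=(e_1,\dots,e_N)$. Put $K=\lfloor\log_2N\rfloor$ and $e_{n+A}=\prod_{a\in A}e_{n+a}$. Sums over $A$ have the same range as in \eqref{defZ}. The indicator of the event $(e_{n+1},\dots,e_{n+k})=X$ is $\prod_{j=1}^k(1+x_je_{n+j})/2$. Multiplying out, we get
\begin{equation}\label{expand}
T(E_N,M,X)-\frac M{2^k}=\frac1{2^k}\sum_Ax_A\sum_{n=0}^{M-1}e_{n+A}.
\end{equation}
We regroup the products according to their last digit, by defining
\begin{equation}\label{defxi}
\xi_n(X)=\frac1{2^k}\sum_Ax_A\,e_{n+A^*}.
\end{equation}
Clearly $|\xi_n(X)|\leq1$. With $a=\max A\in\{1,\dots,k\}$, the inner sum in \eqref{expand} equals $\sum_{n=a}^{M+a-1}e_{n+A^*}$, which differs from $\sum_{n=1}^Me_{n+A^*}$ by at most $2k$. There are fewer than $2^k$ sets $A$, so
\begin{equation}\label{shift}
\left|T(E_N,M,X)-\frac M{2^k}-\sum_{n=1}^M\xi_n(X)\right|\leq2k.
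\end{equation}

For $1\leq n\leq N$, define random vectors $\bv_n,\bg_n\in\R^J$ by
$$
\bv_n(X,M)=\one_{\{n\leq M\}}\frac{\xi_n(X)}{\sqrt N},
\qquad
\bg_n(X,M)=\one_{\{n\leq M\}}\left(Z_X\Big(\frac nN\Big)-Z_X\Big(\frac{n-1}N\Big)\right),
$$
and let $\bV_N=\bv_1+\dots+\bv_N$ and $\bG_N=\bg_1+\dots+\bg_N$. Then $\bG_N(X,M)=Z_X(M/N)$, and \eqref{shift} gives
\begin{equation}\label{approx}
\left|\frac{\no(E_N)}{\sqrt N}-\|\bV_N\|\right|\leq\frac{2K}{\sqrt N}.
\end{equation}
We need two properties of these vectors.
\begin{itemize}
\item[(a)] The vector $\bv_n$ is $e_n$ times a function of the digits $e_j$ with $n-K<j<n$. Indeed, every shape $A^*$ in \eqref{defxi} contains $0$ and lies in $\{1-k,\dots,0\}$, and $k\leq K$.
\item[(b)] The vectors $\bv_n$ and $\bg_n$ have mean zero and the same covariance matrix. Indeed, $(e_{n+D})_D$ and $\big(\sqrt N\,(B_D(\frac nN)-B_D(\frac{n-1}N))\big)_D$ are both orthonormal families of centered random variables. By \eqref{defxi} and \eqref{defZ}, one and the same linear map takes them to $\bv_n$ and $\bg_n$.
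\end{itemize}

\section{Main lemmas}

Lemma~\ref{limit} concerns only the Gaussian side. Lemma~\ref{swap} carries out the exchange.

\begin{lemma}\label{limit}
We have $\E L^4<\infty$, and $\p(L=t)=0$ for every $t\in\R$. Moreover, $\|\bG_N\|\to L$ almost surely as $N\to\infty$.
\end{lemma}

\begin{lemma}\label{swap}
There is an absolute constant $C$ such that, for all $N\geq2$, $\beta>0$ and $t\in\R$, the function from Lemma~\ref{smooth} satisfies
$$
\big|\E f_t(\bV_N)-\E f_t(\bG_N)\big|\leq\frac{C\beta^3K}{\sqrt N}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{limit}]
Fewer than $2^k$ shapes occur in the sum in \eqref{defZ}. Each occurs at most $k$ times, and the shape of $\{1,\dots,k\}$ occurs exactly once. Hence $Z_X$ is $\sigma_X$ times a standard Wiener process, where $0<\sigma_X^2\leq k^22^{-k}$.

The variable $L_X=\max_{[0,1]}|Z_X|$ is the larger of $\max_{[0,1]}Z_X$ and $\max_{[0,1]}(-Z_X)$. By Lemma~\ref{reflect}, both are distributed as $\sigma_X|B(1)|$. So $L_X$ has no atoms, and $\E L_X^4\leq6\sigma_X^4$. Therefore
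$$
\E L^4\leq\E\sum_XL_X^4\leq6\sum_{k\geq1}k^42^{-k}<\infty.
$$
In particular $\sum_XL_X^4$ converges almost surely, and when it does, the supremum $L=\sup_XL_X$ is attained. Thus $\p(L=t)\leq\sum_X\p(L_X=t)=0$.

Finally, $\|\bG_N\|\leq L$. For each fixed $X$, the continuity of $Z_X$ gives
$$
\liminf_{N\to\infty}\|\bG_N\|\geq\lim_{N\to\infty}\ \max_{1\leq M\leq N+1-k}|Z_X(M/N)|=L_X.
$$
Taking the supremum over $X$ shows that $\|\bG_N\|\to L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{swap}]
Write $f=f_t$. With all indices in $\{1,\dots,N\}$, put
$$
\by_n=\sum_{m<n}\bv_m+\sum_{m>n}\bg_m,
\qquad
\bz_n=\sum_{m\leq n-K}\bv_m+\sum_{m>n}\bg_m.
$$
We have the telescoping identity
\begin{equation}\label{tele}
f(\bV_N)-f(\bG_N)=\sum_{n=1}^N\big(f(\by_n+\bv_n)-f(\by_n+\bg_n)\big).
\end{equation}
Apply Taylor's formula at $\by_n$, and move the second derivative to $\bz_n$. Since $\|\by_n-\bz_n\|\leq K/\sqrt N$, the bound \eqref{third} yields
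$$
f(\by_n+\bh)=f(\by_n)+f'(\by_n)[\bh]+\frac12f''(\bz_n)[\bh,\bh]+R_n(\bh),
$$
where
$$
|R_n(\bh)|\leq\beta^3\left(\|\bh\|^3+\frac{3K}{\sqrt N}\|\bh\|^2\right).
$$
We compare the expectations for $\bh=\bv_n$ and $\bh=\bg_n$. All terms are integrable, because $f'$ and $f''$ grow at most polynomially by \eqref{third}.

\emph{The linear terms have mean zero.} By (a), $f'(\by_n)[\bv_n]$ is $e_n$ times a variable independent of $e_n$. The vector $\bg_n$ is centered and independent of $\by_n$.

\emph{The quadratic terms have equal means.} The vector $\bz_n$ depends only on the digits $e_j$ with $j\leq n-K$ and on Wiener increments after time $n/N$. So it is independent of $\bg_n$ and, by (a), of $\bv_n$. Now (b) gives $\E f''(\bz_n)[\bv_n,\bv_n]=\E f''(\bz_n)[\bg_n,\bg_n]$.

\emph{The remainders are small.} We have $\sqrt N\|\bv_n\|\leq1$ and
$$
\sqrt N\,\|\bg_n\|\leq\sup_X\sqrt N\left|Z_X\Big(\frac nN\Big)-Z_X\Big(\frac{n-1}N\Big)\right|.
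$$
The right side has the same distribution as $\sup_X|Z_X(1)|$, which is at most $L$. Hence
$$
\E|R_n(\bv_n)|+\E|R_n(\bg_n)|\leq\frac{\beta^3\big(1+3K+\E L^3+3K\,\E L^2\big)}{N^{3/2}}\leq\frac{C\beta^3K}{N^{3/2}},
$$
by Lemma~\ref{limit}. Taking expectations in \eqref{tele} and summing over $n$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th1}}

By Lemma~\ref{limit}, $F$ is a continuous probability distribution function, and $\p(\|\bG_N\|\leq t)\to F(t)$ for every $t$. Fix $t\in\R$ and $\ve>0$, and take $\beta=N^{1/7}$. Since $|J|\leq2N^2$ and $K\leq\log_2N$, the errors in \eqref{sandwich}, \eqref{approx} and Lemma~\ref{swap} all tend to zero. For large $N$ we therefore have
\begin{align*}
\p\left(\no(E_N)\leq t\sqrt N\right)
&\leq\p\big(\|\bV_N\|\leq t+\ve\big)\\
&\leq\E f_{t+2\ve}(\bV_N)+o(1)=\E f_{t+2\ve}(\bG_N)+o(1)\\
&\leq\p\big(\|\bG_N\|\leq t+3\ve\big)+o(1)=F(t+3\ve)+o(1).
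\end{align*}
The same chain holds with $-\ve$ in place of $\ve$ and the inequalities reversed, and gives the lower bound $F(t-3\ve)+o(1)$. Let $N\to\infty$ and then $\ve\to0$. As $F$ is continuous, the theorem follows. \hfill$\square$

\end{document}
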